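\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{dfn}{\sc Definition}[section]
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\newcommand{\Proof}{\noindent\textit{Proof:} \,}
\newcommand{\cqd}{\hfill\rule{.70ex}{2ex}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\ctx}[2]{\mathcal{C}(#1,#2)}
\newcommand{\tr}{\operatorname{tr}}

\title{How Many Exceptions Does Quantum Contextuality Require?\\ Preexistent Properties, Measurement Outcomes\\ and the Size of the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent De Ronde has argued that the Kochen-Specker (KS) theorem, which concerns {\it preexistent properties}, must be distinguished from its popular reading in terms of {\it measurement outcomes}. We turn this distinction into a theorem by determining how many exceptional contexts per observable each reading requires. For outcomes, finitely many suffice in dimension three, even with exact Born statistics. For properties, the answer depends on the size of the continuum. Given an infinite cardinal $\kappa$, there is a valuation which fails in fewer than $\kappa$ contexts through each ray of $\R^3$ if and only if $\cont\le\kappa^+$. In $\C^3$ the condition is $\cont\le\kappa$. In particular, the colourings with countably many exceptions which Pitowsky obtained from the Continuum Hypothesis exist exactly when $\cont\le\aleph_2$, and colourings with finitely many exceptions exist exactly when the Continuum Hypothesis holds. Finally, we exclude colourings with null sets of exceptions under Shipman's cardinal condition, without the measurability assumption of Farah and Magidor.
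\end{abstract}

\section*{Introduction}

The KS theorem \cite{KS} tells us that any attempt to give values to all the projection operators of a three-level system must fail somewhere. It does not tell us how often a single observable must take part in a failure. We answer this question for the two readings of the theorem which de Ronde \cite{deRonde} has separated on philosophical grounds. Working in ordinary set theory with the axiom of choice (ZFC), we prove the following statements:

\begin{enumerate}
\item[1.] A three-level system has a deterministic model with exact Born statistics in which every observable has the same {\it outcome} in all but finitely many of its contexts. The finite number cannot be bounded uniformly.
\item[2.] In $\R^3$, an assignment of {\it properties} which fails in only finitely many contexts through each ray exists if and only if the Continuum Hypothesis (CH) holds. One which fails in only countably many exists if and only if $\cont\le\aleph_2$.
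\item[3.] In $\C^3$, every assignment of properties fails in infinitely many contexts through some ray. Countably many failures through each ray can be achieved if and only if CH holds.
\item[4.] Under Shipman's cardinal condition, every assignment in $\R^3$, measurable or not, fails on a non-null set of contexts through some ray.
\end{enumerate}

Statements 2 and 3 are cases of our main result, Theorem \ref{main}. Section 1 fixes the two readings, and section 2 reviews the earlier work of Pitowsky and of Farah and Magidor. Section 3 deals with outcomes. Section 4 states the main theorem and constructs the valuations, and section 5 proves that the construction is optimal. Section 6 turns to null sets of exceptions.

\section{Formal vs Epistemic Readings of the KS Theorem}

We identify a rank one projection $P_x$ with its ray $x$, and a ray with any vector spanning it. A {\it context} is a maximal set of mutually orthogonal rays. Unless stated otherwise the space is $\R^3$, which describes the squared spin components of a spin 1 particle, or $\C^3$, which describes all its observables. A nondegenerate observable then belongs to a single context, and any other non-scalar observable is a relabelling of some $P_x$. So only rays need to be considered.

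We write $a^\perp$ for the set of rays orthogonal to $a$. For $a\neq b$, the sets $a^\perp$ and $b^\perp$ share exactly one ray. Two orthogonal rays $a,x$ thus belong to exactly one context, denoted $\ctx{a}{x}$.

An {\it assignment} is any function $v$ from the rays to $\{0,1\}$. A context is {\it good} for $v$ if exactly one of its rays has value 1, and {\it bad} otherwise. We will use the following form of the KS theorem. It follows from Sch\"utte's integer configuration \cite{Bub} on completing each orthogonal pair by its cross product.

\begin{thm}[KS Theorem]\label{KS}
There is a finite set $X$ of nonzero vectors in $\mathbb{Z}^3$ such that, for every assignment, some context formed by vectors of $X$ is bad.
\end{thm}

On the {\it formal-ontic} reading, each projection has one value, and the theorem says that these values must break the algebraic relations in some context. On the {\it epistemic} reading, popularized by Peres \cite{Peres}, each context has a legitimate outcome, and the theorem says that some observable must change its outcome from one context to another. De Ronde's thesis is that the second statement should not be taken for the first \cite[sections 4 and 5]{deRonde}.

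If no exceptions are allowed the two readings forbid the same mathematical object, so the theorem alone cannot tell them apart. They do come apart once exceptions are counted. Since outcomes in incompatible contexts cannot be observed together, we always understand the epistemic reading as a statement about deterministic models.

\section{Colourings with Exceptions}

The idea of evading the KS theorem through rare exceptions is due to Pitowsky \cite{Pit83,Pit85}. Assuming CH, he constructed an assignment in $\R^3$ for which every ray lies in at most countably many bad contexts. (His convention interchanges 0 and 1. See \cite{Appleby} for an account and \cite{Kellner} for a critique of the physical interpretation.) The later models of Meyer \cite{Meyer} and of Clifton and Kent \cite{CK} take a different route, since they keep only a countable dense family of contexts.

Farah and Magidor \cite{FM} studied whether some assumption beyond ZFC is needed. They call an assignment in $\R^3$ a {\it KSP function} if the bad contexts through each ray form a null set and, in addition, its restriction to every great circle is measurable. They proved that there is no KSP function if the continuum is real-valued measurable, nor in the random real model. They also report that Shipman \cite{Shipman} had announced the consistency result without a proof.

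To our knowledge these are the strongest earlier results. They do not decide whether countably many exceptions can be achieved in ZFC when measurability is not required. Nor do they decide whether finitely many can ever suffice, or whether the field of scalars matters.

Our answers belong to the family of geometric characterizations of $\cont\le\aleph_n$ that goes back to Sierpi\'nski \cite{Sierpinski} and Kuratowski \cite{Kuratowski}; see \cite{Soukup} for later examples. From this tradition we borrow two general devices: recursion along a chain of small closed substructures, and the choice of parameters from sets of decreasing size. What has to be found is the geometry which makes the two devices meet at the same cardinal.

\section{Epistemic Contextuality with Exceptions}

\begin{dfn}
{\bf Finitely Contextual Outcomes:} A deterministic model for a state $\rho$ is a probability space $\Omega$ together with a measurable map $o_C:\Omega\to C$ for every context $C$, such that $o_C=x$ has probability $\tr(\rho P_x)$. The outcome of $x\in C$ at $\omega$ is 1 if $o_C(\omega)=x$, and 0 otherwise. The model is finitely contextual if, for every $\omega$ and every ray $x$, this outcome is the same in all but finitely many contexts containing $x$.
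\end{dfn}

\begin{thm}\label{outcomes}
Every state on $\R^3$ or $\C^3$ has a finitely contextual model with $\Omega=[0,1)$. The finite set of exceptional contexts of each ray can be chosen independently of $\rho$ and $\omega$.
\end{thm}

\Proof We first show that every set $Z$ of rays has a well-ordering in which each ray is orthogonal to only finitely many of its predecessors. This is a case of a theorem of Erd\H{o}s and Hajnal on colouring numbers \cite{EH}, and we recall the argument, which is by induction on $|Z|$. For countable $Z$, any enumeration works. Otherwise enumerate $Z$ in order type $|Z|$. Let $Z_\alpha$ be the smallest subset which contains the first $\alpha$ rays and contains every ray of $Z$ orthogonal to two of its members. The $Z_\alpha$ form a continuous chain of sets smaller than $Z$, and a ray of $Z_{\alpha+1}\setminus Z_\alpha$ is orthogonal to at most one ray of $Z_\alpha$. Order each difference by the induction hypothesis and concatenate.

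Fix such an ordering of all rays, and put $p(x)=\tr(\rho P_x)$. For a context $C$ with rays $x<y<z$, let $o_C$ equal $x$, $y$, $z$ on consecutive half-open subintervals of $[0,1)$ of lengths $p(x)$, $p(y)$, $p(z)$. The Born rule holds. Whenever $x$ is the first ray of a context, its outcome is 1 exactly when $\omega<p(x)$. Any other context through $x$ has the form $\ctx{a}{x}$ for an orthogonal predecessor $a$ of $x$, and there are finitely many of these. \cqd

So the outcome of an observable need not change except in finitely many of its continuum of contexts. This cannot be improved to a uniform bound, nor extended to higher dimensions.

\begin{prop}\label{limits}
(a) For every integer $k\geq 1$ there is a finite set $Z$ of rays in $\R^3$ such that, however one outcome is chosen in each context within $Z$, some ray has outcome 1 in more than $k$ contexts and outcome 0 in more than $k$ contexts.

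(b) In finite dimension $d\ge4$, no pure state has a finitely contextual model.
\end{prop}

\Proof (a) We use three classical facts. An odd integer $M$ is the norm of $8\sigma(M)$ quaternions with integer coordinates, where $\sigma$ is the sum of divisors (Jacobi). The number $r_3(n)$ of integer vectors of squared length $n$ satisfies $r_3(p^2n)=\big(p+1-(\frac{-n}{p})\big)r_3(n)$ for odd primes $p\nmid n$ \cite{HS}. The reciprocals of the primes congruent to 1 modulo a given integer have a divergent sum (Dirichlet).

Take $X$ from Theorem \ref{KS}, and let $h$ be its number of contexts. Let $M$ be a product of distinct primes congruent to 1 modulo $4\prod_{x\in X}|x|^2$. By quadratic reciprocity all the relevant Legendre symbols equal 1, so $r_3(M^2|x|^2)=M\,r_3(|x|^2)$ for $x\in X$. The integer quaternions $q$ of norm $M$ define $4\sigma(M)$ distinct rotations $y\mapsto qy\bar q/M$. Let $Z$ be the union of the images of $X$. Since $qx\bar q$ is an integer vector of squared length $M^2|x|^2$, we have $|Z|\le M\sum_{x\in X}r_3(|x|^2)$.

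Suppose that the conclusion fails. Then there is an assignment $v$ such that the outcome of each $z\in Z$ differs from $v(z)$ in at most $k$ contexts. Every bad context contains such a discrepancy, so $Z$ has at most $k|Z|$ bad contexts. On the other hand, each rotated copy of $X$ has a bad context, and at most 24 rotations carry a given context onto another. Hence
$$\frac{4\sigma(M)}{24h}\le kM\sum_{x\in X}r_3(|x|^2).$$
This is false for suitable $M$, because $\sigma(M)/M=\prod_{p|M}(1+1/p)$ is unbounded.

(b) Let $s_x(\omega)$ be the outcome of $x$ in all but finitely many contexts. It is the pointwise limit of the outcomes along any sequence of distinct contexts through $x$, so it is measurable and has mean $\tr(\rho P_x)$. Orthogonal rays $x,y$ share infinitely many contexts, so $s_x+s_y\le1$. Five cyclically orthogonal rays would then have total probability at most 2. But for every pure state there are five such rays with total probability $\sqrt5$ \cite{KCBS}. \cqd

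\section{Formal-Ontic Contextuality with Exceptions}

Throughout, $\kappa$ is an infinite cardinal and $\kappa^+$ is its successor.

\begin{dfn}
{\bf Global Valuation with Exceptions:} A $\kappa$-valuation is an assignment for which every ray lies in fewer than $\kappa$ bad contexts.
\end{dfn}

\begin{thm}[KS Theorem with Exceptions]\label{main}
\
\begin{enumerate}
\item[(a)] $\R^3$ has a $\kappa$-valuation if and only if $\cont\le\kappa^+$.
\item[(b)] $\C^3$ has a $\kappa$-valuation if and only if $\cont\le\kappa$.
\item[(c)] In finite dimension $d\geq4$, every assignment has a ray lying in $\cont$ bad contexts.
\end{enumerate}
\end{thm}

\noindent Three points should be noted:

\begin{enumerate}
\item[i.] {\it Pitowsky's hypothesis can be weakened by exactly one cardinal.} His colourings are the $\aleph_1$-valuations of $\R^3$, and these exist if and only if $\cont\le\aleph_2$.
\item[ii.] {\it Under his hypothesis the conclusion can be strengthened.} CH gives finitely many exceptions per ray, and is equivalent to this. A uniform finite bound is impossible: choose as outcome the ray of value 1 in each good context, choose arbitrarily in the bad ones, and apply Proposition \ref{limits}(a).
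\item[iii.] {\it The two readings are inequivalent.} In $\C^3$ finitely many exceptions are always enough for outcomes and never enough for properties.
\end{enumerate}

\noindent{\it Proof of (c):} Suppose that every ray lies in fewer than $\cont$ bad contexts. Two orthogonal rays share $\cont$ contexts, so they cannot both have value 1. Hence there are $d-3$ mutually orthogonal rays of value 0. Their orthogonal complement contains a copy of $\R^3$. In it, each rotated copy of $X$ has a bad triple, and a given triple arises from only finitely many rotations. This gives $\cont$ bad contexts through the $d-3$ rays, a contradiction. \cqd

\noindent{\it Proof of existence in (b):} This is Pitowsky's recursion. Enumerate the rays as $(b_\xi)_{\xi<\cont}$. At step $\xi$, give $b_\xi$ the value 0 if it has none yet. Then make good every context through $b_\xi$ whose other two rays have no value yet. An earlier step $\eta$ touched only $b_\eta$ and rays of $b_\eta^\perp$, hence at most two rays of $b_\xi^\perp$. So $b_\xi$ lies in at most $2|\xi|<\cont$ bad contexts. \cqd

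In the real case we gain one cardinal from a rigidity property of right angles. Let $F\subseteq\R$ be a field which contains every real number algebraic over it. Call a ray {\it old} if it is spanned by a vector of $F^3$, and {\it new} otherwise. The cross product of two distinct old rays is old. Hence a new ray $x$ is orthogonal to at most one old ray $a$. If there is one, we call it the {\it parent} of $x$, and we call $x^*=a\times x$ the {\it partner} of $x$. The partner is new, has the same parent, and satisfies $x^{**}=x$.

\begin{lem}\label{rigid}
Let $b\ne b'$ be new rays.

(a) At most one context $\{b,x,y\}$ of new rays is such that both $x$ and $y$ have parents.

(b) At most four new rays $x\in b^\perp$ have a partner orthogonal to $b'$.
\end{lem}

\Proof For rays $a,c$ consider the quadratic form, defined up to a scalar,
$$Q_{a,c}(z)=(a\cdot c)(z\cdot z)-(a\cdot z)(c\cdot z).$$
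It has three properties.

\begin{enumerate}
\item[(Q1)] If $\{z,x,y\}$ is a context with $x\perp a$ and $y\perp c$, then $Q_{a,c}(z)=0$. To see this, expand $a\cdot c$ in the orthonormal basis $z,x,y$.
\item[(Q2)] If $a,c$ are distinct and not orthogonal, then $Q_{a,c}$ is nondegenerate. Indeed, for unit vectors with $\gamma=a\cdot c$ its eigenvalues are $\gamma$ and $(\gamma\pm1)/2$.
\item[(Q3)] The form determines the pair $\{a,c\}$, and if a nonzero multiple of it has coefficients in $F$ then $a$ and $c$ are old. Indeed, $(a\cdot z)(c\cdot z)=\frac12\tr(Q_{a,c})(z\cdot z)-Q_{a,c}(z)$. The linear factors of this form are unique up to scalars. If the form is defined over $F$, its normalized linear factors have coefficients algebraic over $F$. These are real, so they lie in $F$.
\end{enumerate}

(a) Let $a,c$ be the parents of $x,y$. Then $Q_{a,c}(b)=0$ by (Q1). We have $a\ne c$, since otherwise $b=a$ would be old. If $a\perp c$, then $(a\cdot b)(c\cdot b)=0$, say $a\perp b$. But then $a=y$, which is new. So $b$ lies on the conic $Q_{a,c}=0$, which is defined over $F$ and is nondegenerate by (Q2).

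The pair $\{a,c\}$ determines the context, because $x=a\times b$ and $y=c\times b$. By (Q3), a second such context would put $b$ on a second, different, nondegenerate conic over $F$. Two such conics have finitely many common complex points, all algebraic over $F$. Then $b$ would be old.

(b) If $a$ is the parent of such an $x$, then $x=a\times b$, and $Q_{b,b'}(a)=0$ by (Q1). So it is enough to count the old rays on this conic. If $b\perp b'$, each of them is the parent of $b$ or of $b'$, and there are at most two. Otherwise the conic is nondegenerate. Five old points would then determine it through linear equations over $F$, and $b$ would be old by (Q3). \cqd

\noindent{\it Proof of existence in (a):} Assume $\cont\le\kappa^+$ and list the reals, with repetitions allowed, as $(r_\beta)_{\beta<\kappa^+}$. For $0<\alpha<\kappa^+$, let $F_\alpha$ be the field of reals algebraic over $\mathbb{Q}(r_\beta:\beta<\alpha)$, and let $R_\alpha$ be the set of rays spanned by vectors of $F_\alpha^3$. Put $R_0=\emptyset$. These sets form a continuous chain, have size at most $\kappa$, and exhaust the rays.

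Suppose that $v$ has been defined on $R_\alpha$. We extend it to $N=R_{\alpha+1}\setminus R_\alpha$, using the terminology above with $F=F_\alpha$. (For $\alpha=0$ no ray is old, there are no parents, and the lemma is not needed.) The set $N$ is closed under partners. A context contained in $R_{\alpha+1}$ but not in $R_\alpha$ either lies within $N$ or is {\it mixed}, that is, of the form $\{a,x,x^*\}$ with $a$ the parent of $x$.

We adopt the following rule: whenever we give the value 0 to a ray with a parent $a$, its partner receives the value $1-v(a)$ at the same time. Enumerate $N$ as $(b_\xi)$ in order type at most $\kappa$. At step $\xi$, with $b=b_\xi$, we do two things.

\begin{enumerate}
\item[1.] If $b$ has no value yet, give it the value 0.
\item[2.] Consider every context $\{b,x,y\}\subseteq N$ in which $x,y$ have no value yet and at most one of them has a parent. Name them so that $y$ has no parent, and set $v(x)=0$ and $v(y)=1-v(b)$.
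\end{enumerate}

These instructions do not conflict. Different contexts through $b$ share no other ray. A ray without a value has a partner without a value, since partners are always treated together. Different rays have different partners. Finally, the partner of a ray $x\in b^\perp$ is not in $b^\perp$, for otherwise $b$ would be the parent of $x$. Thus $v$ gets defined on all of $N$, and every mixed context is good, its values being $v(a)$, $0$ and $1-v(a)$.

We now count the contexts through $b$ within $N$ which instruction 2 skips. By Lemma \ref{rigid}(a), at most one is skipped because both other rays have parents. Each of the others contains a ray of $b^\perp$ which already has a value. Such a ray is of one of three kinds:

\begin{itemize}
\item it is some $b_\eta$ with $\eta\le\xi$, or the partner of one;
\item it lies in some $b_\eta^\perp$ with $\eta<\xi$, which allows one ray for each $\eta$;
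\item its partner lies in some $b_\eta^\perp$ with $\eta<\xi$, which allows four rays for each $\eta$, by Lemma \ref{rigid}(b).
\end{itemize}

\noindent So at most $7|\xi|+3<\kappa$ contexts through $b$ within $N$ are bad. Every other context through $b$ is mixed, either at this stage or at the later stage at which it first appears, and is therefore good. Hence the recursion produces a $\kappa$-valuation. \cqd

\section{Why Fewer Exceptions Are Impossible}

It remains to prove the ``only if'' parts of (a) and (b). The idea is to show that the value 1 propagates along a circle of rays under certain projective maps, and that these maps generate the quarter turn. A ray and its orthogonal companion would then both have value 1. The elementary propagation step is the one used in the geometric proofs of the KS theorem \cite{Bell,GK}. Our task is to arrange such steps in families in which each context can be moved while one of its rays stays fixed, so that the exceptions can be avoided.

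In this section {\it small} means of cardinality less than $\kappa$. In the real case we allow a second meaning, namely Lebesgue null. With either meaning, points are small, and smallness of subsets of a line or a circle is preserved by subsets, finite unions and diffeomorphisms between arcs. We suppose that $v$ is an assignment for which
$$E(a)=\{x\in a^\perp:\ \ctx{a}{x}\text{ is bad}\}$$
is small for every ray $a$. We will reach a contradiction in each of two cases.

\begin{enumerate}
\item[(C)] The space is $\C^3$ and $\kappa<\cont$. Here we call a set {\it negligible} if its size is at most $\kappa$.
\item[(R)] The space is $\R^3$, and there are $Y_1,Y_2\subseteq\R$ such that $Y_1$ is not small, $Y_2$ is not covered by $|Y_1|$ small sets, and $\R$ is not covered by $|Y_2|$ small sets. Here we call a set {\it negligible} if it is covered by $|Y_2|$ small sets.
\end{enumerate}

\noindent If $\kappa^+<\cont$, then (R) holds with $|Y_1|=\kappa$ and $|Y_2|=\kappa^+$. So the two contradictions will complete the proof of Theorem \ref{main}. In (R) we necessarily have $\aleph_0\le|Y_1|<|Y_2|$, and a diffeomorphism lets us place either set inside any open interval. In both cases negligible sets are preserved by subsets, finite unions and diffeomorphisms, and no arc is negligible.

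Some context is good, so there is a ray $m$ with $v(m)=0$. Fix an orthonormal basis of the plane orthogonal to $m$, and let $L$ be the circle of rays spanned by its real linear combinations. The group $\mathrm{PGL}_2(\R)$ acts on $L$. Define
$$S=\{g\in \mathrm{PGL}_2(\R):\ v(a)\le v(ga)\text{ for all $a\in L$ outside a negligible set}\}.$$
This set is closed under composition. Let $J$ be the quarter turn. Outside a small set of $a\in L$ the context $\{m,a,Ja\}$ is good, so $v(a)+v(Ja)=1$. It follows that $U=\{a\in L:v(a)=1\}$ is not negligible, and therefore
\begin{equation}\label{noJ}
J\notin S.
\end{equation}

For $e\in L$, let $D_e(\lambda)$ be the projective map induced by $P_e+\lambda P_{Je}$. If $e,u$ are orthonormal vectors of the real plane of $L$ and we label the ray of $e+fu$ by $f\in\R$, then $D_e(\lambda)$ is $f\mapsto\lambda f$ and $J$ is $f\mapsto-1/f$.

\subsection*{The complex case}

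\begin{lem}\label{complex}
In case (C), $D_e(1/2)\in S$ for every $e\in L$.
\end{lem}

\Proof Take unit vectors $e,u,m$ as above, and put $w_\tau=(u+\exp(i\tau)\,m)/\sqrt2$ for $\tau\in\R/2\pi\mathbb{Z}$. The context $\{e,w_\tau,w_{\tau+\pi}\}$ is good for all but a small set of $\tau$, and then one of its last two rays has value 0. So there is a set $Y$ of $\kappa$ angles $\tau$ with $v(w_{\tau+\pi})=0$. For real $f\ne0$ put
$$a=e+fu,\qquad x=e-\frac{\sqrt2}{f}\,w_\tau,\qquad y=e+\frac{f}{\sqrt2}\,w_\tau,\qquad c=e-\frac2f\,u,\qquad c'=e+\frac f2\,u.$$
Then $a\perp x$ and $y\perp c$, while $\{w_{\tau+\pi},x,y\}$ and $\{m,c,c'\}$ are contexts.

For fixed $\tau$, the first rays of these two contexts do not depend on $f$, and the other rays depend injectively on $f$. So both contexts are good outside a small set of $f$. Hence, outside a negligible set of $f$, they are good for all $\tau\in Y$. Fix such an $f$. The rays $a,c$ do not depend on $\tau$, and $x,y$ depend injectively on it. Since $Y$ is not small, some $\tau\in Y$ also makes $\ctx{a}{x}$ and $\ctx{c}{y}$ good.

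If $v(a)=1$, we now obtain in turn $v(x)=0$, $v(y)=1$, $v(c)=0$ and $v(c')=1$. As $c'=D_e(1/2)a$, the lemma follows. \cqd

The inverse of $D_e(1/2)$ is $D_{Je}(1/2)$. So $S$ contains the group $G$ generated by all the maps $D_e(1/2)$. Conjugation by a rotation permutes these generators, so $G$ is normal in the group $H$ generated by $G$ and the rotations.

We claim that $H=\mathrm{PSL}_2(\R)$. Let $D=\mathrm{diag}(1,1/2)$, and let $T_\phi$ be the rotation by $\phi$. As $\phi$ goes from $0$ to $\pi/2$, the ratio of the singular values of $DT_\phi D$ goes continuously from 4 to 1. By the singular value decomposition, $H$ contains $\mathrm{diag}(1,s)$ for $1/4\le s\le1$, and hence for all $s>0$. A second use of the decomposition proves the claim.

Since $\mathrm{PSL}_2(\R)$ is a simple group, $G=\mathrm{PSL}_2(\R)$. Thus $J\in S$, contradicting (\ref{noJ}). This proves Theorem \ref{main}(b). \cqd

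\subsection*{The real case}

The phase $\tau$ is no longer available, and we replace it by two angles. This is where the additional cardinal is used.

Fix a unit vector $e$ with $v(e)=1$. Let $u_\theta$ be the unit vector at angle $\theta$ in the plane orthogonal to $e$, and let $n_\theta$ be the ray of $u_{\theta+\pi/2}$. For a vector $p\perp e$, write $[p]$ for the ray of $e+p$. Then
$$[p]\perp[q]\iff p\cdot q=-1.$$
For $z=[su_\theta]$ with $s\neq0$, put $z'=[-u_\theta/s]$, so that $\{n_\theta,z,z'\}$ is a context. In this chart the circle $[p]^\perp$, for $p\ne0$, is a straight line missing the origin. The polar angle is therefore a smooth coordinate on it.

\begin{lem}\label{real}
In case (R), suppose that $|\beta-\alpha|\le\pi$, that $v(n_\beta)=0$, and that $0<\lambda<\cos^4\frac{\beta-\alpha}{4}$. Then $v([fu_\alpha])\le v([\lambda fu_\beta])$ for all real $f$ outside a negligible set.
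\end{lem}

\Proof We may take $\alpha=0$. Consider
$$\Phi(t,\theta,r)=\cos t\,\cos(\theta-t)\,\cos(r-\theta)\,\cos(\beta-r).$$
Choose $\eta\in(0,\frac\pi2-\frac{|\beta|}4)$ with $(\cos^2\frac\beta4-\sin^2\eta)^2=\lambda$. Take the point at which the four arguments are $\frac\beta4+\eta$, $\frac\beta4-\eta$, $\frac\beta4+\eta$, $\frac\beta4-\eta$. There $\Phi=\lambda$, and each partial derivative of $\log\Phi$ equals $\pm\big(\tan(\frac\beta4+\eta)-\tan(\frac\beta4-\eta)\big)\ne0$.

By the implicit function theorem there are open intervals $I_1,I_2$ and a smooth function $\theta=\theta(t,r)$ on $I_1\times I_2$ such that $\Phi=\lambda$ and neither $\partial\theta/\partial t$ nor $\partial\theta/\partial r$ vanishes. Shrink the intervals so that each of $t,r,\theta$ varies by less than $\pi$. Place $Y_1$ inside $I_1$ and $Y_2$ inside $I_2$. For $f\neq0$ define
$$a=[fu_0],\qquad a_1=[f\cos t\;u_t],\qquad a_2=[f\cos t\,\cos(\theta-t)\;u_\theta],$$
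$$c=\Big[-\frac{1}{\lambda f}\,u_\beta\Big],\qquad c_1=\Big[-\frac{\cos(\beta-r)}{\lambda f}\,u_r\Big].$$
Then $c'=[\lambda fu_\beta]$, and
$$a\perp a_1',\qquad a_1\perp a_2',\qquad a_2\perp c_1,\qquad c_1'\perp c.$$
The third relation is the equation $\Phi=\lambda$, and the others are immediate. We now choose $f$, $r$ and $t$, in this order, so that eleven contexts are good.

\begin{enumerate}
\item[1.] {\it Choice of $f$.} Fix $t,r$ and consider
$$\ctx{n_t}{a_1},\qquad\ctx{n_\theta}{a_2},\qquad\ctx{n_r}{c_1},\qquad\ctx{n_\beta}{c}.$$
In each of them the first ray does not depend on $f$, and the second moves diffeomorphically with $f$. So they are good outside a small set of $f$. Hence, outside a negligible set of $f$, they are good for all $(t,r)\in Y_1\times Y_2$. Fix any such $f$.

\item[2.] {\it Choice of $r$.} Fix $t$ and consider
$$\ctx{e}{n_r},\qquad\ctx{c}{c_1'},\qquad\ctx{a_1}{a_2'}.$$
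The first rays do not depend on $r$. The second rays move diffeomorphically with $r$, since they are parametrized by the angles $r$, $r$ and $\theta$. So these contexts are good outside a small set of $r$. As $Y_2$ is not covered by $|Y_1|$ small sets, some $r\in Y_2$ works for all $t\in Y_1$. Fix it.

\item[3.] {\it Choice of $t$.} Consider
$$\ctx{e}{n_t},\qquad\ctx{e}{n_\theta},\qquad\ctx{a}{a_1'},\qquad\ctx{c_1}{a_2}.$$
The first rays do not depend on $t$. The second rays are parametrized by $t$, $\theta$, $t$ and $\theta$, so they move diffeomorphically with $t$. As $Y_1$ is not small, some $t\in Y_1$ makes all four contexts good.
\end{enumerate}

Since $v(e)=1$, the rays $n_t$, $n_\theta$, $n_r$ have value 0, and so does $n_\beta$ by hypothesis. If $v(a)=1$, we obtain in turn
$$v(a_1')=0,\quad v(a_1)=1,\quad v(a_2')=0,\quad v(a_2)=1,\quad v(c_1)=0,\quad v(c_1')=1,\quad v(c)=0,$$
and finally $v(c')=1$. \cqd

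\begin{lem}\label{contract}
In case (R), $D_e(\lambda)\in S$ whenever $e\in U$ and $0<|\lambda|<1$.
\end{lem}

\Proof Measure angles so that $n_0=n_\pi=m$. For $\lambda>0$, apply Lemma \ref{real} with $\alpha=\beta=0$.

For $\lambda<0$, take an integer $n\geq2$ so large that $\cos^{4n}\frac{\pi}{2n}>|\lambda|$. The rays of $e^\perp$ with value 1 lie in the small set $E(e)$. So there are angles $0=\beta_0<\dots<\beta_n=\pi$, with gaps at most $2\pi/n$, such that $v(n_{\beta_j})=0$ for all $j$. Apply Lemma \ref{real} to each consecutive pair, with factor $|\lambda|^{1/n}$, and use $u_\pi=-u_0$. \cqd

The set $U$ is infinite, so it contains two rays $e,\tilde e$ at an angle $\delta\in(0,\pi/2)$. Write $D=D_e$ and $\tilde D=D_{\tilde e}$. In a suitable orthonormal basis $e,u$,
$$D(\lambda)=\begin{pmatrix}1&0\\0&\lambda\end{pmatrix},\qquad
\tilde D(\lambda)=\begin{pmatrix}\cos^2\delta+\lambda\sin^2\delta&(1-\lambda)\sin\delta\cos\delta\\(1-\lambda)\sin\delta\cos\delta&\sin^2\delta+\lambda\cos^2\delta\end{pmatrix}.$$

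We first remove the restriction $|\lambda|<1$. The matrix $g=D(\lambda)\tilde D(\lambda)$ has determinant $\lambda^2$ and trace $(1+\lambda^2)\cos^2\delta+2\lambda\sin^2\delta$. As $\lambda$ runs through $(-1,0)$, the ratio $\tr(g)/|\lambda|$ takes every value in $(2\cos2\delta,\infty)$. Fix $\lambda$ so that it equals $2\cos(\pi/n)$ for some integer $n\geq 2$. The eigenvalues of $g$ are then $|\lambda|\exp(\pm i\pi/n)$, so $g^n=1$ in $\mathrm{PGL}_2(\R)$. Consequently
$$D(\lambda)^{-1}=\tilde D(\lambda)g^{n-1}\in S,\qquad \tilde D(\lambda)^{-1}=g^{n-1}D(\lambda)\in S.$$
For any $\mu\ne0$ we have $D(\mu)=D(\lambda)^{-j}D(\lambda^j\mu)$, and $|\lambda^j\mu|<1$ for large $j$. Thus $D(\mu)\in S$ for all $\mu\neq0$, and likewise $\tilde D(\mu)\in S$. So $S$ contains the group generated by all these maps.

This group contains $W=\tilde D(-\cot^2\delta)$, which acts as $f\mapsto\ell+1/f$ with $\ell=\tan\delta-\cot\delta$. If $\ell=0$, then $J=D(-1)W$. If $\ell\ne0$, then for $s\neq0$ the map $h_s=D(s/\ell)\,W\,D(-s/\ell)$ is $f\mapsto s-1/f$, and $J=h_1h_2^{-1}h_1$. In both cases $J\in S$, contradicting (\ref{noJ}). This excludes case (R) and completes the proof of Theorem \ref{main}. \cqd

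\section{Countable Exceptions or Null Exceptions?}

Pitowsky's interest in countable exceptions came from the fact that they have probability zero. We may therefore ask only that each $E(a)$ be null, as Farah and Magidor do.

Shipman's cardinal condition for three variables says that there are cardinals $\kappa_1,\kappa_2,\kappa_3$ such that $\kappa_1$ is the size of a nonmeasurable set and, for $i=2,3$, $\kappa_i$ is the size of a set of reals which is not a union of $\kappa_{i-1}$ null sets. He showed that it is consistent with ZFC, and that it holds if the continuum is real-valued measurable \cite{Shipman}. It implies (R) when ``small'' means ``null''. Section 5 thus gives the following.

\begin{cor}
Under Shipman's condition for three variables, every assignment in $\R^3$ has a ray $a$ for which $E(a)$ is not null.
\end{cor}

This settles the role of the measurability clause in the theorem of Farah and Magidor on KSP functions in two situations. If the continuum is real-valued measurable, the clause can be dropped, by the corollary. In the random real model built over a model of CH it cannot be dropped. There $\cont=\aleph_2$, so Theorem \ref{main}(a) provides an assignment for which every $E(a)$ is even countable. We do not claim that Shipman's condition is necessary for the corollary. Our exact characterization concerns exceptions counted by cardinality.

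\section*{Conclusion}

The following table shows when each allowance of exceptional contexts per observable can be met in dimension three.

\begin{center}
\begin{tabular}{l|c|c|c}
Allowance & Outcomes & Properties in $\R^3$ & Properties in $\C^3$\\ \hline
Uniformly bounded & never & never & never\\
Finite & always & iff $\cont=\aleph_1$ & never\\
Countable & always & iff $\cont\le\aleph_2$ & iff $\cont=\aleph_1$
\end{tabular}
\end{center}

\noindent The constructions use the axiom of choice and are not proposed as physical theories. They also leave every finite KS argument intact, since each finite KS configuration still contains an exception. They do show that the distinction drawn by de Ronde has exact mathematical content. That outcomes can be made independent of the context, up to finitely many exceptions per observable, is a theorem of ZFC. The same claim about preexistent properties is false for a complex three-level system, and for the squared spin components it is equivalent to the Continuum Hypothesis.

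\end{document}
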